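\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}

\begin{document}
\title{Co-spectral radius without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ab\'ert, Fr\k{a}czyk and Hayes showed that the probability of finding a symmetric random walk on a group in a given percolation cluster, or in a given class of a subrelation, has an almost sure exponential rate. For Bernoulli percolation we prove this for every irreducible invariant walk on every quasi-transitive graph, with no symmetry, unimodularity or moment assumption. For subrelations the statement is false without symmetry, already on $\Z$. We show that strong ergodicity is exactly the condition under which its local form survives. For aperiodic walks, convergence of $n$-th roots improves to convergence of ratios. The proofs replace the 2--3 method by a search for cores, which also removes a hypothesis from the general 2--3 theorem.
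\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an infinite, connected, locally finite graph with vertex set $V$, and let $\Gamma$ be a group of automorphisms with finitely many orbits on $V$. Let $P$ be an irreducible Markov kernel on $V$ with $P(gx,gy)=P(x,y)$ for $g\in\Gamma$. The corresponding walk samples a set $C\subseteq V$ with probabilities
\[p_{n,x,C}=P^n(x,C).\]
When $p_{n,x,C}^{1/n}$ converges, the limit is called the \emph{co-spectral radius} of $C$. It measures the size of sets that have density zero.

Ab\'ert, Fr\k{a}czyk and Hayes \cite[Theorem 1.1]{AFH} proved that the limit exists for the clusters of Bernoulli percolation when $G$ is a Cayley graph and the walk is lazy and symmetric. Their proof covers reversible walks on unimodular graphs. It rests on the mass transport principle for a symmetric kernel, and the later works \cite{AFHGrowth,Hayes} stay within that setting. Our first theorem removes both reversibility and unimodularity.

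\begin{thm}\label{thm:perc}
Let $G,\Gamma,P$ be as above and consider Bernoulli$(p)$ site or bond percolation on $G$, with $p\in[0,1]$. There is a constant $\rho\in(0,1]$ with the following properties.
\begin{enumerate}[(i)]
\item Almost surely, for every infinite cluster $C$ and every $x\in V$,
\[\lim_{n\to\infty}p_{n,x,C}^{1/n}=\rho.\]
\item If $P$ is aperiodic, then almost surely $p_{n+1,x,C}/p_{n,x,C}$ converges for every cluster $C$ and every $x$. The limit is $\rho$ for infinite clusters and the spectral radius of $P$ for finite ones.
\item If infinite clusters exist, and $K_x$ denotes the cluster of $x$, then
\[\lim_{t\to\infty}\ \sup_{n,x}\ \P\big(p_{n,x,K_x}>t\rho^n\big)=0.\]
\end{enumerate}
\end{thm}

To our knowledge, (i) is new even for simple random walk on a nonunimodular transitive graph. There the infinite clusters need not be indistinguishable (see \cite{LS,Tang}), but they all have the same exponent. For symmetric walks on groups, $\rho$ is an operator norm and equals the exponent of $\E[p_{n,x,K_x}]$ \cite{AFH}. Without symmetry the two exponents can differ (Example \ref{ex:gap}), so averaging no longer identifies the limit. The closest result of this kind that we know on general quasi-transitive graphs is Hutchcroft's theorem on the intrinsic volume growth of clusters \cite{Hut}, where the almost sure and expected rates do agree.

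The percolation theorem of \cite{AFH} is a special case of a theorem on equivalence relations \cite[Theorem 1.2]{AFH}, and one may ask whether symmetry is needed there. Let a countable group $\Gamma$ act on a standard probability space $(X,\mu)$, and let $\cS$ be a subrelation of the orbit relation. Let $\nu$ be a probability measure on $\Gamma$ with $\nu(e)>0$ whose support generates $\Gamma$ as a semigroup. Put $p_{n,x,C}=\nu^{*n}(\{g:gx\in C\})$.

\begin{thm}\label{thm:sub}
\begin{enumerate}[(i)]
\item Suppose the action preserves $\mu$ and $\nu$ is symmetric. For almost every $y$ and all $x\in\Gamma y$, the ratio $p_{n+1,x,C}/p_{n,x,C}$ with $C=[y]_\cS$ converges to the co-spectral radius of $C$.
\item Suppose the action is nonsingular and $\cS$ is strongly ergodic, with $\nu$ not necessarily symmetric. There are $\rho>0$ and sets $E$ of measure arbitrarily close to $1$ such that, for almost every $y$ and all $x\in \Gamma y$, the ratio $p_{n+1,x,C}/p_{n,x,C}$ with $C=[y]_\cS\cap E$ converges to $\rho$.
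\item Suppose $\Gamma=\Z$ and $\nu$ has finite support and nonzero mean. There are a measure-preserving action and a subrelation $\cS$ such that $p_{n,x,[x]_\cS}^{1/n}$ diverges for almost every $x$.
\end{enumerate}
\end{thm}

The limit in (ii) is the \emph{local} co-spectral radius of \cite[Section 3.3]{AFH}. For symmetric walks it coincides with the co-spectral radius.

Parts (i) and (ii) come from two statements about kernels. A kernel on $\cS$ is a Borel function $F\colon\cS\to[0,\infty)$. It acts by $Fh(x)=\sum_{y\in[x]_\cS}F(x,y)h(y)$, and kernels multiply as matrices. The first statement is the general 2--3 theorem \cite[Theorem 1.3]{AFH} without its hypothesis (d), which required $u_{l+k}\geq D^lu_k$ for some positive function $D$.

\begin{thm}\label{thm:sym}
Let $\cS$ preserve $\mu$, let $\pi\in L^1(X,\mu)$ be positive, and let $(f_k)_{k\geq1}$ be kernels on $\cS$. Put $u_k=f_k1$ and assume that, for all $k,l$,
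\[\pi(x)f_k(x,y)=\pi(y)f_k(y,x),\qquad f_lu_k\leq u_{l+k},\qquad 0<u_k<\infty.\]
Then $\rho=\lim_ku_k^{1/k}\in(0,\infty]$ exists almost everywhere. Moreover $\int\pi u_k\rho^{-k}\,d\mu\leq\int\pi\,d\mu$ for all $k$, and $(\int\pi u_k\,d\mu)^{1/k}\to\|\rho\|_\infty$.
\end{thm}

The second statement determines when the symmetry hypothesis can be dropped. Call $(f_n)_{n\geq1}$ \emph{supermultiplicative} if $f_mf_n\leq f_{m+n}$. Call it \emph{primitive} if in addition $f_n1<\infty$ and, for each $(x,y)\in\cS$, we have $f_n(x,y)>0$ for all large $n$.

\begin{thm}\label{thm:strong}
Let $\cS$ be an ergodic nonsingular equivalence relation on $(X,\mu)$.
\begin{enumerate}[(i)]
\item Suppose $\cS$ is strongly ergodic. For every primitive family there are $\rho\in[0,\infty]$ and sets $E_j$ increasing to a conull set, such that $(f_n1_E)^{1/n}\to\rho$ almost everywhere whenever $E$ has positive measure and lies in some $E_j$.
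\item Suppose $\cS$ preserves $\mu$ and is not strongly ergodic. There are a primitive family and $\eps>0$ such that $(f_n1_E)^{1/n}$ diverges almost everywhere whenever $\mu(E)>1-\eps$.
\item Suppose $\cS$ preserves $\mu$ and $\mu$ is nonatomic. There is a primitive family such that $(f_n1)^{1/n}$ diverges almost everywhere.
\end{enumerate}
\end{thm}

\begin{remark}
By Chifan and Ioana \cite{CI}, every subrelation of the Bernoulli shift $[0,1]^\Gamma$ splits into a hyperfinite piece and countably many strongly ergodic pieces. Part (i) applies to each of the latter. Part (iii) shows that no hypothesis on the measure-preserving relation alone allows one to take $E=X$. Thus Theorem \ref{thm:perc} requires a separate argument, even on Cayley graphs.
\end{remark}

\subsection{Cores in place of the 2--3 method}
A \emph{core} of a kernel $F$ is a nonempty set $A$ with $F1_A\geq1$ on $A$. A core of an average of the kernels $\lambda^{-m}f_m$ forces growth at rate $\lambda$ along a set of times with bounded gaps. It therefore suffices to find a core for every $\lambda$ below the upper exponent.

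We search for one by repeatedly deleting the points that violate the inequality. For symmetric kernels this succeeds for a classical reason: a finite graph of average degree $d$ has a subgraph of minimum degree at least $d/2$. For strongly ergodic relations it succeeds because the first and the last half of the deleted points cannot be kept apart.

For percolation we show that a vertex survives all rounds with positive probability. The Kozma--Nitzan gluing inequality \cite{KN}, proved in 2026, limits the loss in one round to a constant factor. Decay of connectivity lets us recover that factor, at a cost independent of the round.

\subsection{Outline of the paper}
Section \ref{sec:back} fixes notation and proves three elementary lemmas. Section \ref{sec:exist} contains the existence results for relations, and Section \ref{sec:counter} the counterexamples. Theorem \ref{thm:perc} is proved in Section \ref{sec:perc}. The appendix reproduces a proof of the gluing inequality in the form we use.

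\section{Background and Notation}\label{sec:back}

Equivalence relations are Borel, have countable classes, and are \emph{nonsingular}: saturations of null sets are null. We discard invariant null sets without comment. The full group of $\cS$ is denoted $[\cS]$. It contains a countable subgroup whose orbits are the classes of $\cS$. If $\cS$ is ergodic and preserves $\mu$, then $[\cS]$ acts transitively on sets of any given measure; see \cite{KM}.

A sequence of sets $A_k$ is \emph{asymptotically invariant} if $\mu(A_k\triangle\phi A_k)\to0$ for all $\phi\in[\cS]$. The relation is \emph{strongly ergodic} if every such sequence satisfies $\mu(A_k)(1-\mu(A_k))\to0$.

We write $f_0$ for the identity kernel. For an irreducible kernel $P$, the inequality $P^{n+k}(x,C)\geq P^k(x,y)P^n(y,C)$ shows that the upper and lower limits of $P^n(x,C)^{1/n}$ do not depend on $x$. Likewise, for a primitive family on an ergodic relation, the upper and lower limits of $(f_n1_E)^{1/n}$ are almost everywhere constant.

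\subsection{Cores}

\begin{lem}\label{lem:peel}
Let $F$ be a kernel on $\cS$ with $F1<\infty$. If the Borel set $E$ contains no core of $F$ of positive measure, then there is a Borel map $t\colon E\to\N$ with
\[\sum_{y\in E:\ t(y)\geq t(x)}F(x,y)<1\qquad\text{for almost every }x\in E.\]
\end{lem}

\begin{proof}
Put $A_0=E$ and $A_{k+1}=\{x\in A_k:F1_{A_k}(x)\geq1\}$. By dominated convergence $\bigcap_kA_k$ is empty or a core, so it is null. Take $t(x)=\max\{k:x\in A_k\}$.
\end{proof}

\begin{lem}\label{lem:core}
Let $(f_n)$ be supermultiplicative, on a relation or on a countable set. Let $A$ be a core of $W=\sum_{m=1}^Nc_m\lambda^{-m}f_m$, where $c_m\geq0$ and $\sum_m c_m\leq1$. For $x\in A$, any $N$ consecutive positive integers include an $n$ with $f_n1_A(x)\geq\lambda^n$.
\end{lem}

\begin{proof}
Put $h_n=\lambda^{-n}f_n1_A(x)$. Then $h_0=1$ and
\[\sum_mc_mh_{n+m}\geq\lambda^{-n}f_n(W1_A)(x)\geq h_n.\]
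Hence $h_n\geq1$ implies $h_{n+m}\geq1$ for some $1\leq m\leq N$.
\end{proof}

\subsection{From roots to ratios}
The next lemma is a variant of the binomial argument of Kingman--Orey \cite{KO} and Gerl \cite{Gerl}.

\begin{lem}\label{lem:ratio}
Let $P$ be a Markov kernel on a countable set with $\inf_zP^k(z,z)>0$ for all large $k$. If $u_n=P^n(x,C)$ satisfies $u_n^{1/n}\to\rho>0$, then $u_{n+1}/u_n\to\rho$.
\end{lem}

\begin{proof}
Suppose first that $u_n=Q^nh(x)$, where $h\geq0$ is bounded and $Q$ is a Markov kernel with $Q(z,z)\geq\eps>0$ for all $z$. We may take $\eps<\rho$. With $s=1-\eps/\rho$,
\[\frac{u_n}{\rho^n}=\sum_kb_{n,k}v_k,\qquad b_{n,k}=\binom nks^k(1-s)^{n-k},\qquad v_k=\frac{(Q-\eps I)^kh(x)}{(\rho-\eps)^k}\geq0.\]
The left side is $e^{o(n)}$. Taking $n=\lceil k/s\rceil$ gives $v_k\leq e^{o(k)}$. So for fixed small $\eta>0$, the terms with $|k-sn|>\eta n$ contribute an exponentially small amount to the sums for $n$ and $n+1$, and are negligible. For the other terms,
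\[\frac{b_{n+1,k}}{b_{n,k}}=\frac{(n+1)(1-s)}{n+1-k}=1+O(\eta)+o(1).\]
Thus $u_{n+1}/u_n\to\rho$ in this case.

In general, apply this with $Q=P^k$ and $h=P^j1_C$ for $0\leq j<k$. We get $u_{n+k}/u_n\to\rho^k$ for every large $k$. Two consecutive values of $k$ give the claim.
\end{proof}

\section{Existence of the co-spectral radius for subrelations}\label{sec:exist}

\subsection{Symmetric kernels and the proof of Theorem \ref{thm:sym}}

Let $\underline\rho=\liminf_k u_k^{1/k}$. If $f_l(x,y)>0$, then $u_{l+k}(x)\geq f_l(x,y)u_k(y)$ gives $\underline\rho(x)\geq\underline\rho(y)$, and symmetry gives equality. Fix $\lambda>0$ and an interval $I\subseteq[0,\lambda)$, and put $Y=\{\underline\rho\in I\}$. Then no $f_l$ has a nonzero entry between $Y$ and its complement.

Fix $l$ and $\eta>0$, and let $E=Y\cap\{u_1,\dots,u_l\geq\eta\}$. On a core of $\lambda^{-l}f_l$ inside $E$ we would have
\[u_{ml+k}\geq f_l^mu_k\geq\eta\lambda^{ml}\qquad(m\geq0,\ 1\leq k\leq l),\]
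contrary to $\underline\rho<\lambda$. So Lemma \ref{lem:peel} provides a map $t$. By symmetry and mass transport,
\[\int_E\pi f_l1_E\,d\mu\leq2\int_E\pi(x)\sum_{y\in E:\ t(y)\geq t(x)}f_l(x,y)\,d\mu(x)\leq2\lambda^l\int_Y\pi\,d\mu.\]
Letting $\eta\to0$ gives
\begin{equation}\label{eq:sym}
\int_Y\pi u_l\,d\mu\leq2\lambda^l\int_Y\pi\,d\mu\qquad\text{for all }l.
\end{equation}
By Borel--Cantelli, $\limsup_l u_l^{1/l}\leq\lambda$ almost everywhere on $\{\underline\rho<\lambda\}$. Letting $\lambda$ range over the positive rationals shows that the limit $\rho$ exists. Taking $I=\{0\}$ and $\lambda\to0$ in \eqref{eq:sym} shows that $\rho>0$.

For the integral statements, suppose $\mu(Y)>0$ and let $a_l=\int_Y\pi u_l/\int_Y\pi$. Mass transport gives $\int_Y\pi u_l^2=\int_Y\pi f_lu_l\leq\int_Y\pi u_{2l}$, so $a_l^2\leq a_{2l}$ by Cauchy--Schwarz. Iterating this and using \eqref{eq:sym} gives $a_l\leq\lambda^l$. Sum over the intervals $I=[\kappa^{j-1},\kappa^j)$ with $\lambda=\kappa^j$ and $j\in\Z$, and let $\kappa\downarrow1$. This yields $\int\pi u_l\rho^{-l}\leq\int\pi$, and hence $\limsup_l(\int\pi u_l)^{1/l}\leq\|\rho\|_\infty$. Conversely, for $\lambda<\|\rho\|_\infty$, Fatou's lemma gives $\lambda^{-l}\int\pi u_l\to\infty$. \qed

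\subsection{Strong ergodicity and the proof of Theorem \ref{thm:strong} (i)}

For $\mu(E)>0$ let $\overline\rho(E)$ be the constant value of $\limsup_n(f_n1_E)^{1/n}$. Put $\rho=\inf_E\overline\rho(E)$.

\emph{Step 1: the sets $E_j$.} If $\rho=\infty$, take $E_j=X$. Otherwise, given $E$, consider the sets $E'_R=\{\sum_{k\leq R}f_k1_E\geq1/R\}$. They increase to a conull set. Since $f_n1_{E'_R}\leq R\sum_{k\leq R}f_{n+k}1_E$, we have $\overline\rho(E'_R)\leq\overline\rho(E)$. So there are sets $F_i$ with $\mu(F_i)>1-2^{-i}$ and $\overline\rho(F_i)<\rho+1/i$. Put $E_j=\bigcap_{i>j}F_i$. Every subset $E\subseteq E_j$ of positive measure has $\overline\rho(E)=\rho$.

It remains to show that $\liminf_n(f_n1_E)^{1/n}\geq\lambda$ whenever $\mu(E)>0$ and $0<\lambda<\rho$. Fix such $E$ and $\lambda$.

\emph{Step 2: uniform spreading.} Let $\cG_R$ be the graph joining $x$ and $y$ when $f_a(x,y)\geq1/R$ and $f_b(y,x)\geq1/R$ for some $0\leq a,b\leq R$. These graphs increase to $\cS$. We claim that for some $R$, every set of measure at least $\mu(E)/2$ has an $R$-neighbourhood in $\cG_R$ of measure at least $3/4$.

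If not, then for each $R$ there is a set whose $k$-neighbourhoods in $\cG_R$, for $0\leq k\leq R$, all have measure in $[\mu(E)/2,3/4]$. One of these neighbourhoods, say $D_R$, has outer vertex boundary of measure at most $1/R$. For $\phi\in[\cS]$,
\[\mu(\phi D_R\setminus D_R)\leq1/R+\mu(\{x:(x,\phi^{-1}x)\notin\cG_R\})\to0.\]
Applying this to $\phi^{-1}$ and using nonsingularity gives $\mu(D_R\setminus\phi D_R)\to0$ as well. This contradicts strong ergodicity. Fix $R$ as in the claim.

\emph{Step 3: finding a core.} For $N\leq\infty$ put
\[W_N=\sum_{m=1}^N\frac{\lambda^{-m}}{m(m+1)}f_m.\]
Since $\lambda<\rho$,
\begin{equation}\label{eq:div}
W_\infty1_F=\infty\text{ almost everywhere, for every $F$ of positive measure.}
\end{equation}
Suppose that no $W_N$ with $N<\infty$ has a core of positive measure in $E$. Apply Lemma \ref{lem:peel} to $W_{N+2R^2}$ and let $k$ be a median of $t$ on $E$. The sets $A^+=\{t\geq k\}$ and $A^-=\{t\leq k\}$ have measure at least $\mu(E)/2$, and $W_{N+2R^2}1_{A^+}<1$ on $A^-$.

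Let $B_N^\pm$ be the $R$-neighbourhoods of $A^\pm$ in $\cG_R$. They have measure at least $3/4$. Supermultiplicativity gives $1_{B_N^+}\leq R^R\sum_{b=0}^{R^2}f_b1_{A^+}$. Also, each $x\in B_N^-$ has $f_a(z,x)\geq R^{-R}$ for some $z\in A^-$ and $a\leq R^2$. Hence
\[f_m1_{B_N^+}(x)\leq R^{2R}\sum_{b=0}^{R^2}f_{a+m+b}1_{A^+}(z).\]
Shifting $m$ by at most $2R^2$ changes the coefficient $\lambda^{-m}/(m(m+1))$ by a bounded factor. So $W_N1_{B_N^+}\leq L$ on $B_N^-$, where $L$ depends only on $R$ and $\lambda$. Equivalently, up to integration in $x$, for $M\leq N$ we have
\[\int\sum_yW_M(x,y)\big(1_{B_N^-}(x)+1_{B_N^+}(y)-1\big)_+\,d\mu(x)\leq L.\]

By weak compactness and Mazur's lemma, some convex combinations of tails of the sequence $(1_{B_N^-},1_{B_N^+})$ converge almost everywhere to a pair $(g^-,g^+)$ with $\int g^\pm\geq3/4$. By convexity and Fatou's lemma, the last inequality holds for $(g^-,g^+)$ and every $M$. The sets $F^\pm=\{g^\pm>2/3\}$ have positive measure, and we obtain $\int_{F^-}W_\infty1_{F^+}\,d\mu\leq3L$. This contradicts \eqref{eq:div}.

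Thus some $W_N$ has a core $A\subseteq E$ of positive measure. For $x\in A$, Lemma \ref{lem:core} gives $f_n1_E(x)\geq\lambda^n$ along a set of times with bounded gaps. Since $f_{n+k}1_E(x)\geq f_k(x,x)f_n1_E(x)$, and $f_k(x,x)>0$ for all large $k$, the lower limit is at least $\lambda$ on $A$. By ergodicity this holds almost everywhere. \qed

\subsection{Proof of Theorem \ref{thm:sub} (i) and (ii)}
Let $P(x,y)=\nu(\{g:gx=y\})$ and let $f_n$ be the restriction of $P^n$ to $\cS$. This family is primitive, and $f_n1_E(y)=p_{n,y,[y]_\cS\cap E}$. The $n$-th roots converge by Theorem \ref{thm:sym} in case (i) and by Theorem \ref{thm:strong} (i) in case (ii). The limit is at least $\nu(e)$ and does not depend on the starting point in the orbit. Lemma \ref{lem:ratio} finishes the proof. \qed

\section{Counterexamples}\label{sec:counter}

The constructions use widely separated scales, as does Tim\'ar's unimodular graph without a growth rate \cite{Timar}.

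\subsection{Proof of Theorem \ref{thm:sub} (iii)}
By reflection we may assume that $\nu$ has mean $v>0$. Let $\Z$ act by addition on the $2$-adic integers with Haar measure. Declare $(x,y)\in\cS$ if the binary digits of $x$ and $y$ differ in finitely many positions, all of the form $j^2$ with $j\geq1$. Then $y-x$ is an integer, and $|y-x|$ is zero or lies in $[2^{j^2-1},2^{j^2+1}]$ for some $j$.

For almost every $x$, infinitely many digits in the positions $j^2$ vanish. For those $j$ we have $x+2^{j^2}\in[x]_\cS$. At $n=\lfloor2^{j^2}/v\rfloor$, the local central limit theorem gives $p_{n,x,[x]_\cS}\geq cn^{-1/2}$. So the upper exponent is $1$.

Now take $n=j2^{j^2}$ with $j$ large. The walk cannot travel a distance $2^{(j+1)^2-1}$ in $n$ steps. To be in $[x]_\cS$ it must therefore lie within $2n/j$ of its starting point, which is exponentially unlikely. So the lower exponent is less than $1$. \qed

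\begin{remark}
This gives an invariant random partition of $\Z$. Pull it back by a Busemann function to the $3$-regular tree. The resulting partition is invariant under the transitive group that fixes an end. Lazy simple random walk projects to a walk with drift, so its co-spectral radius does not exist. Hence unimodularity cannot be dropped for general invariant partitions either.
\end{remark}

\subsection{Proof of Theorem \ref{thm:strong} (ii) and (iii)}
Say that a set \emph{separates} two points if it contains exactly one of them. We will construct sets $A_j\subseteq X$ and $\Phi_j\subseteq[\cS]$, for $j\geq1$, with $|\Phi_j|\leq2^j$ and the following properties. Here $E$ is any target set allowed in the statement.
\begin{enumerate}[(a)]
\item Almost every pair in $\cS$ is separated by only finitely many $A_j$.
\item For a positive measure set of $x$ there are infinitely many $j$ such that $x\notin A_j$ and some $y\in\Phi_jx\cap A_j\cap E$ is not separated from $x$ by any $A_i$ with $i>j$.
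\end{enumerate}

For (iii), take disjoint sets with $\mu(A_j)=2^{-j}$, and choose $\Phi_j$ so that the sets $\phi^{-1}A_j$, $\phi\in\Phi_j$, partition $X$. Then (a) and (b) hold with $E=X$.

For (ii), start with an asymptotically invariant sequence whose measures lie in $[1/2,1-2\eps]$ for some $\eps>0$. Let $(\gamma_i)$ enumerate a countable group whose orbits are the classes of $\cS$. Inductively choose $A_j$ from the sequence so that
\[\mu(A_j\triangle\psi^{-1}A_j)\leq2^{-j}\qquad\text{for }\psi\in\{\gamma_1,\dots,\gamma_j,\phi_1,\dots,\phi_{j-1}\},\]
and then choose $\phi_j\in[\cS]$ with $\phi_j(X\setminus A_j)\subseteq A_j$. Put $\Phi_j=\{\phi_j\}$. Borel--Cantelli gives (a). It also shows that, for almost every $x$ and all large $j$, no $A_i$ with $i>j$ separates $x$ from $\phi_jx$. If $\mu(E)>1-\eps$, then $\mu(\phi_j^{-1}E\setminus A_j)\geq\eps$ for every $j$, and (b) follows.

In both cases put $n_j=4^{j^2}$ and define the cocycle
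\[c(x,y)=\sum_jn_j\big(1_{A_j}(y)-1_{A_j}(x)\big).\]
If $j$ is the largest index for which $A_j$ separates $x$ and $y$, then $n_j/2\leq|c(x,y)|\leq2n_j$. Choose a Markov kernel $Q$ on $\cS$ with all entries positive, with $Q(x,x)\geq1/2$, and with $Q(x,\phi x)\geq4^{-j-1}$ for $\phi\in\Phi_j$. Let $\beta$ be the measure on $\Z$ with $\beta(1)=0.98$ and $\beta(0)=\beta(-1)=0.01$. Set
\[f_n(x,y)=Q^n(x,y)\,\beta^{*n}(c(x,y)).\]
The cocycle identity shows that this family is supermultiplicative, and it is clearly primitive.

For $x,y,j$ as in (b) and $n=c(x,y)\geq n_j/2$, we have $f_n1_E(x)\geq4^{-j-1}2^{-n}(0.98)^n$. So the upper exponent is at least $0.49$. At $n=jn_j<n_{j+1}/2$, only points with $|c(x,y)|\leq2n_j$ contribute. Since $\sum_i\beta(i)10^{-i}=0.208$, we have $\beta^{*n}(k)\leq10^k(0.208)^n$. Thus $f_n1\leq10^{2n/j}(0.208)^n$, and the lower exponent is at most $0.208$. Both exponents are almost everywhere constant, so the sequence diverges almost everywhere. \qed

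\section{Co-spectral radius and percolation}\label{sec:perc}

We treat the site and bond models together. A \emph{variable} is a site in the first and an edge in the second, and a closed site is its own cluster. We write $K_x$ for the vertex set of the cluster of $x$, and $B_r(x)$ for the ball in $G$. Put $\tau(x,y)=\P(x\lr y)$ and $\theta=\min_x\P(|K_x|=\infty)$. Until the last subsection we assume $0<p<1$ and $\theta>0$.

\subsection{Gluing and markings}

\begin{thm}[Gluing inequality]\label{thm:glue}
Let the variables of a locally finite graph be open independently, with arbitrary probabilities in $[0,1]$. For every vertex $o$, finite nonempty set $T\subseteq V$ and increasing Borel set $\cU\subseteq2^V$,
\[\P(o\lr T,\ K_o\in\cU)\geq\P(o\lr T)\,\min_{a\in T}\P(K_a\in\cU).\]
\end{thm}

This is the cluster-function form of the conjecture of Kozma and Nitzan \cite{KN}. It was obtained in 2026 through AI-assisted work reported by Leder and by Bou-Rabee. See \cite{OAI} for the history and \cite{OAI,BR,Gou,Expl} for proofs. Appendix \ref{app} contains a proof of the version stated here.

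\begin{defn}
A \emph{marking} is a $\Gamma$-equivariant Borel map $A\colon2^V\to2^V$ such that $A(K)\subseteq K$, and $A(K)\subseteq A(K')$ whenever $K\subseteq K'$. A vertex $y$ is \emph{marked} if $y\in A(K_y)$.
\end{defn}

Our first lemma compares the weight of the marked part of a cluster with the weight of the whole cluster. It works with Laplace transforms because expectations may be dominated by rare events.

\begin{lem}\label{lem:weights}
Suppose every vertex is marked with probability at least $q$. Then for every finite measure $w$ on $V$ and every $x$,
\[\E\big[1-e^{-w(A(K_x))}\big]\geq q\,\E\big[1-e^{-w(K_x)}\big].\]
\end{lem}

\begin{proof}
Let $T$ contain each $y$ with probability $1-e^{-w(y)}$, independently of everything else. It is almost surely finite. Given $T$, the family $\cU=\{K:A(K)\cap T\neq\emptyset\}$ is increasing, and $\P(K_a\in\cU)\geq q$ for $a\in T$. By Theorem \ref{thm:glue}, $\P(K_x\in\cU)\geq q\P(x\lr T)$. Now average over $T$.
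\end{proof}

\subsection{Finding marks in a given cluster}
The next proof adapts the seed argument of \cite[Lemma 10]{KN}. It is important that $R$ does not depend on the marking.

\begin{lem}\label{lem:seed}
For every $\delta\in(0,1/2)$ and $r\geq1$ there is $R$ with the following property. If $A$ is a marking such that each ball of radius $r$ contains a marked vertex with probability at least $1-\delta^3$, then for every $o$,
\[\P\big(|K_o|=\infty,\ A(K_o)\cap B_R(o)=\emptyset\big)\leq5\delta.\]
\end{lem}

\begin{proof}
Let $I(y)$ be the set of variables inside $B_r(y)$, let $q_y=p^{|I(y)|}$, and let $b=\max_y|I(y)|$. Since degrees are bounded, there is $N$ such that any set of at least $N$ vertices has a subset $Y$ for which the balls $B_r(y)$, $y\in Y$, are disjoint and
\begin{equation}\label{eq:select}
1/\delta\leq\sum_{y\in Y}q_y\leq1/\delta+1.
\end{equation}

For $L>r$ let $S$ be the sphere of radius $L$ about $o$, and put $\Sigma=\bigcup_{y\in S}I(y)$. Call $y\in S$ \emph{touched} if $o\lr y$ after we open $I(y)$ and close the rest of $\Sigma$. This depends only on the variables outside $\Sigma$. If an open path from $o$ uses a variable of $\Sigma$, then the first such variable lies in $I(y)$ for a touched $y$. In particular, some vertex is touched whenever $K_o$ is infinite.

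Let $H$ be the event that the number of touched vertices lies in $[1,N)$. Given $H$, with probability at least $(1-p)^{Nb}$ all variables in $I(y)$ are closed for all touched $y$. In that case $K_o$ is finite but reaches distance at least $L-r-1$ from $o$. The probability of the latter event tends to $0$ as $L\to\infty$. So we can fix $L$, independently of $o$ and $A$, with $\P(H)\leq\delta$.

Put $R=L+r$ and $\cU=\{K:A(K)\cap B_R(o)\neq\emptyset\}$. Let $\xi$ be the configuration on $\Sigma$, and define
\[T=T(\xi)=\{y\in S:\P(K_y\notin\cU\mid\xi)\leq\delta\}.\]
If $B_r(y)$ contains a marked vertex, then $K_y\in\cU$ after we open $I(y)$. Hence $\P(K_y\notin\cU\mid I(y)\text{ open})\leq\delta^3$, and Markov's inequality gives
\[\P(I(y)\text{ open},\ y\notin T)\leq q_y\delta^2.\]

Condition on the variables outside $\Sigma$, and suppose at least $N$ vertices are touched. Choose $Y$ among them as in \eqref{eq:select}. The probability that no $I(y)$, $y\in Y$, is entirely open is at most $e^{-1/\delta}\leq\delta$. The probability that some $y\in Y\setminus T$ has $I(y)$ open is at most $2\delta$. Outside these two events, $o\lr T$. Therefore $\P(|K_o|=\infty,\ o\not\lr T)\leq4\delta$.

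Finally, given $\xi$ the variables are still independent, so Theorem \ref{thm:glue} gives $\P(o\lr T,\ K_o\notin\cU\mid\xi)\leq\delta$.
\end{proof}

The following consequence is close to the indistinguishability theorem for robust properties in \cite{HPS}.

\begin{cor}\label{cor:all}
If marked vertices exist with positive probability, then almost surely every infinite cluster contains one.
\end{cor}

\begin{proof}
By ergodicity, marked vertices exist almost surely. Thus for each $\delta$, the hypothesis of Lemma \ref{lem:seed} holds for large $r$.
\end{proof}

When connectivity decays, the conclusion is uniform over markings.

\begin{lem}\label{lem:amp}
Suppose $\inf_{x,y}\tau(x,y)=0$. For every $c>0$ there is $R$ such that, for every marking under which some vertex is marked with probability at least $c$,
\[\P\big(A(K_o)\cap B_R(o)\neq\emptyset\big)\geq\theta/2\qquad\text{for all }o.\]
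\end{lem}

\begin{proof}
For each $k$, every $\Gamma$-orbit contains vertices $y_1,\dots,y_k$ with $\tau(y_i,y_j)<1/k$ for $i\neq j$. Otherwise the orbit has a finite maximal family with this property, and each vertex of the orbit is connected to one of its members with probability at least $1/k$. Every vertex of $G$ lies within bounded distance of the orbit, so Harris's inequality would give $\inf\tau>0$.

Explore the cluster of $y_i$. If it misses $y_j$, then $K_{y_j}$ is the cluster of $y_j$ when all explored variables are closed. This is stochastically dominated by the unconditioned cluster. Hence the events that $y_i$ and $y_j$ are marked have covariance at most $\tau(y_i,y_j)$. The number of marked $y_i$ therefore has variance at most $2k$. For the orbit in the hypothesis its mean is at least $ck$, so it vanishes with probability at most $2/(c^2k)$.

Put $\delta=\theta/10$ and choose $k$ with $2/(c^2k)\leq\delta^3$. Choose $r$ so that every ball of radius $r$ contains a translate of the chosen family from each orbit. Now apply Lemma \ref{lem:seed}.
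\end{proof}

\subsection{A finite-size criterion}
We first deal with periodicity. By irreducibility, the walk can follow a closed path through any vertex. Going round such a path repeatedly, and using that there are finitely many orbits, we find $r_0$ and $\eta>0$ with $P^k(y,B_{r_0}(y))\geq\eta^k$ for all $y$ and $k$. Put $K^\circ=\{y:B_{r_0}(y)\subseteq K\}$. Then
\begin{equation}\label{eq:fill}
P^{n+k}(x,K)\geq\eta^kP^n(x,K^\circ)\qquad\text{for all }n,k\geq0.
\end{equation}
The map $K\mapsto K^\circ$ is a marking, and $c_0=\min_y\P(y\in K_y^\circ)$ is positive.

\begin{prop}\label{prop:criterion}
Suppose $\inf_{x,y}\tau(x,y)=0$. For every $\eps\in(0,1)$ there is $M$ with the following property. Let $0<\lambda\leq1$ and $W=\sum_{m=1}^Nc_m\lambda^{-m}P^m$, where $c_m\geq0$ and $\sum_{m=1}^Nc_m\leq1$. If
\[\P\big(W(x,K_x)\geq M\big)\geq\eps\]
for some $x$, then almost surely $\liminf_np_{n,y,C}^{1/n}\geq\lambda$ for every infinite cluster $C$ and every $y$.
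\end{prop}

\begin{proof}
Put $\kappa=\theta\eps/8$ and $c=c_0\kappa$, and take $R$ from Lemma \ref{lem:amp}. Choose $J$ and $\alpha>0$ such that $\frac1J\sum_{j=1}^JP^j(y,z)\geq\alpha$ whenever $d(y,z)\leq R$. Set $M=1/(\alpha\kappa)$. None of these constants depends on $\lambda$ or $W$.

The kernel $W'=\frac1J\sum_{j=1}^J\lambda^{-j}WP^j$ has the form required in Lemma \ref{lem:core}. Define markings by
\[A_0(K)=K^\circ,\qquad A_{k+1}(K)=\{y\in K^\circ:W'(y,A_k(K))\geq1\}.\]
They decrease with $k$. We claim that
\begin{equation}\label{eq:survive}
\P(x\in A_k(K_x))\geq c\qquad\text{for all }k.
\end{equation}

This is clear for $k=0$. Assume it for $k$, and consider the marking
\[A'(K)=\{y\in K:B_R(y)\cap A_k(K)\neq\emptyset\}.\]
By Lemma \ref{lem:amp}, it marks every vertex with probability at least $\theta/2$. Put $Z=W(x,A'(K_x))/M$. Lemma \ref{lem:weights} with $w=W(x,\cdot)/M$ gives
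\[\E[\min(Z,1)]\geq\E[1-e^{-Z}]\geq\frac\theta2\,\eps\,(1-e^{-1})\geq2\kappa.\]
Hence $\P(Z\geq\kappa)\geq\kappa$. On this event, since $\lambda\leq1$,
\[W'(x,A_k(K_x))\geq\alpha\,W(x,A'(K_x))\geq\alpha M\kappa=1.\]
The events $\{Z\geq\kappa\}$ and $\{x\in K_x^\circ\}$ are increasing. By Harris's inequality, $\P(x\in A_{k+1}(K_x))\geq c_0\kappa=c$. This proves \eqref{eq:survive}.

The marking $A(K)=\bigcap_kA_k(K)$ thus marks $x$ with probability at least $c$. By Corollary \ref{cor:all}, almost surely $A(C)\neq\emptyset$ for every infinite cluster $C$. The rows of $W'$ are summable, so by dominated convergence $A(C)$ is a core of $W'$. For $y\in A(C)$, Lemma \ref{lem:core} gives $P^n(y,C^\circ)\geq\lambda^n$ along a set of times with bounded gaps. Inequality \eqref{eq:fill} fills the gaps, and the lower exponent does not depend on the starting point.
\end{proof}

\subsection{Proof of Theorem \ref{thm:perc}}
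Parts (i) and (iii) are trivial if $p=1$ or if there are no infinite clusters. Otherwise $0<p<1$ and $\theta>0$, and we distinguish two cases.

\emph{Case 1: $\inf\tau=0$.} Define
\[\rho=\max_x\ \operatorname*{ess\,sup}\ \limsup_{n\to\infty}p_{n,x,K_x}^{1/n}.\]
It is positive by irreducibility, and almost surely every cluster has upper exponent at most $\rho$. Let $0<\lambda<\rho$. There are $x$ and $\eps>0$ such that
\[\sum_{m=1}^\infty\frac{\lambda^{-m}}{m(m+1)}P^m(x,K_x)=\infty\]
with probability at least $2\eps$. A long enough partial sum satisfies the hypothesis of Proposition \ref{prop:criterion}. So almost surely every infinite cluster has lower exponent at least $\lambda$. Letting $\lambda\uparrow\rho$ proves (i).

For (iii) we may assume $\rho<1$ and $n\geq1$. Given $\eps$, take $M$ from Proposition \ref{prop:criterion}. For $\rho<\lambda\leq1$ the conclusion of the proposition is false. Taking $W=\lambda^{-n}P^n$, we deduce that $\P(p_{n,x,K_x}\geq M\lambda^n)<\eps$ for all $n$ and $x$. Now let $\lambda\downarrow\rho$.

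\emph{Case 2: $\inf\tau>0$.} We show that (i) holds with $\rho=1$, which makes (iii) trivial. We use cluster frequencies, in the spirit of \cite{LS}. The walk induces an irreducible chain on the finite set $\Gamma\backslash V$. Run the walk $(X_n)$ independently of the percolation, starting from orbit representatives with the stationary distribution of that chain. Partition $\N$ by declaring $i\sim j$ when $X_i\lr X_j$, and colour $i$ when $X_i\in K_{X_i}^\circ$. This coloured partition is stationary, so it extends to a stationary one on $\Z$.

Almost surely each class is finite or unbounded in both directions. On the event that the class of $0$ is infinite, recentring at its next element is a bijection that is piecewise a shift, and so preserves the measure. Apply Birkhoff's theorem to the colour and to the gap, which is positive but may have infinite mean. It follows that
\[D=\lim_{n\to\infty}\frac1n\,\#\{k\leq n:X_k\in K_{X_0}^\circ\}\]
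exists almost surely. Harris's inequality gives $\E D\geq c_0\inf\tau>0$.

Averaging over the walk, we find $x$ such that $\frac1n\sum_{k\leq n}P^k(x,K_x^\circ)$ has a positive limit with positive probability. On this event, for each $s\in(0,1)$ and all large $n$, some $k\in[(1-s)n,n]$ has $P^k(x,K_x^\circ)$ at least half of that limit. By \eqref{eq:fill}, $p_{n,x,K_x}^{1/n}\to1$. Now apply Corollary \ref{cor:all} to the marking with $A(K)=K$ if $P^n(x,K)^{1/n}\to1$, and $A(K)=\emptyset$ otherwise. This proves (i).

\emph{Proof of (ii).} If $P$ is aperiodic, then $P^n(x,y)^{1/n}$ converges to the spectral radius of $P$ for all $x,y$ \cite[Section 1]{Woess}. The same then holds for $p_{n,x,C}^{1/n}$ with $C$ finite. Since there are finitely many orbits, $\inf_zP^k(z,z)>0$ for all large $k$. So Lemma \ref{lem:ratio} applies to every cluster. \qed

\begin{example}\label{ex:gap}
The constant $\rho$ can be smaller than the averaged exponent. Consider bond percolation with $1/3<p<1$ on the standard Cayley graph of the free group $\langle a,b\rangle$. Let the walk step by $a$ with probability $1-t$, and by each of $e,a^{-1},b,b^{-1}$ with probability $t/4$. Then $\E[p_{n,e,K_e}]\geq((1-t)p)^n$.

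A word of length $n$ in these five letters, with at most $sn$ letters other than $a$, represents an element of length at least $(1-2s)n$. For small $s=s(p)>0$, the expected number of such words that represent an element of $K_e$ decays exponentially. So almost surely there are none for large $n$, and $p_{n,e,K_e}\leq2^nt^{sn}$. Thus $\rho\leq2t^s$, which is less than $(1-t)p$ for small $t$.
\end{example}

\appendix
\section{Proof of the gluing inequality}\label{app}

Nothing in this appendix is new. The argument is that of \cite[Section 2]{OAI}, written with signed weights as in \cite{Expl}. The resampling step goes back to van den Berg, H\"aggstr\"om and Kahn \cite{BHK}.

\subsection{Reductions}
It suffices to treat $\cU$ depending on finitely many vertices. Indeed, a closed increasing $\cU$ is the decreasing intersection of the sets $\{K:K\cup(V\setminus\Lambda)\in\cU\}$ with $\Lambda$ finite. A Borel increasing $\cU$ is approximated from within, for the laws of all $K_a$ with $a\in T$, by upward closures of compact subsets, and these are closed. For $\cU$ depending on finitely many vertices, exhaustion reduces the claim to finite graphs.

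We work on a finite hypergraph whose hyperedges are open independently. This includes site percolation: use the sites and edges as nodes, and let the hyperedge of a site consist of that site and its incident edges. By continuity we may assume that all probabilities are less than $1$. We may also assume $o\notin T=\{1,\dots,m\}$.

\subsection{The finite inequality}
For disjoint node sets $B$ and $U$, let $K_B^U$ be the union of the clusters of $B$ formed using only hyperedges disjoint from $U$. The event $\{K_B^U=U'\}$ depends only on hyperedges that meet $U'$. Put $K_B=K_B^\emptyset$, and let $D_k$ be the event that $k$ is connected to none of $1,\dots,k-1$. It has positive probability.

Choose $\gamma_m,\dots,\gamma_1$ successively so that
\[\ell(K)=1_{\{o\in K\}}-\sum_j\gamma_j1_{\{j\in K\}}\]
satisfies $\E[\ell(K_k)1_{D_k}]=0$ for every $k$. This is a triangular system. Since $\ell$ is additive,
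\begin{equation}\label{eq:id}
\sum_j\ell(K_j)1_{D_j}=1_{\{o\lr T\}}-\sum_j\gamma_j,
\end{equation}
and so $\sum_j\gamma_j=\P(o\lr T)$. We claim that, for every $k$ and every increasing real function $F$ of node sets,
\begin{equation}\label{eq:claim}
\E[F(K_k)\ell(K_k)1_{D_k}]\geq0.
\end{equation}
Taking $F(K)=-1_{\{K\cap\{k+1,\dots,m\}=\emptyset\}}$ then gives $\gamma_k\geq0$. Summing \eqref{eq:claim} over $k$ gives
\[\E[F(K_o)1_{\{o\lr T\}}]\geq\sum_j\gamma_j\E[F(K_j)].\]
With $F=1_\cU$, this is the theorem.

We prove \eqref{eq:claim} by downward induction on $k$. Put $B=\{1,\dots,k-1\}$, and let $\psi(U)=\E F(K_k^U)$ for $U\not\ni k$. Set $\Delta=1_{D_k}(F(K_k)-\psi(K_B))$, so that $\E[\Delta\mid K_B]=0$. The terms with $j<k$ in \eqref{eq:id} add up to $\ell(K_B)$. Multiplying \eqref{eq:id} by $\Delta$ therefore gives
\[\E[\Delta\ell(K_k)]=\E[\Delta1_{\{o\lr T\}}]-\sum_{j>k}\E[\Delta\ell(K_j)1_{D_j}].\]
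The first term on the right is nonnegative, by Harris's inequality conditionally on $K_B$.

For $j>k$, on the event $D_j$ we have $\E[\Delta\mid K_j]=-\Psi(K_j)$. Here, for $U$ disjoint from $\{1,\dots,k\}$,
\[\Psi(U)=\E\Big[1_{\{k\notin K_B^U\}}\big(\psi(K_B^U)-F(K_k^U)\big)\Big]
=\E\Big[1_{\{k\notin K_B^U\}}\big(F(K_k^{K_B^U})-F(K_k^U)\big)\Big].\]
The second equality follows by conditioning on $K_B^U$. The last integrand is nonnegative, because $K_k^U$ avoids $K_B^U$ when $k\notin K_B^U$. It increases with $U$, because $K_B^U$ and $K_k^U$ both decrease. So $\Psi$ is increasing, and $\Psi(U\setminus\{1,\dots,k\})$ is an increasing extension to all $U$. The induction hypothesis now gives $\E[\Delta\ell(K_k)]\geq0$. Conditioning on $K_k$, this reads
\[\E[F(K_k)\ell(K_k)1_{D_k}]\geq\E[(\Theta F)(K_k)\ell(K_k)1_{D_k}],\qquad(\Theta F)(U)=\E\,\psi\big(K_B^{(U\setminus B)\cup\{k\}}\big).\]

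The function $\Theta F$ is increasing, since $\psi$ is decreasing. So we may iterate and replace $\Theta F$ by $\Theta^nF$. With positive probability all hyperedges are closed, and then $K_B^U=B$ for every $U$. Hence $\Theta$ shrinks oscillations by a fixed factor less than $1$. As $\E[\ell(K_k)1_{D_k}]=0$, the right side tends to $0$ when $n\to\infty$. This proves \eqref{eq:claim}. \qed

\end{document}
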